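\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{\mathrm{Cl}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Forbidding a large almost bipartite subgraph]{Coloring graphs with a forbidden almost bipartite subgraph of almost linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Bernshteyn, and Dhawan proved that a $K_{1,s,t}$-free DP-cover of maximum degree $d$ can be colored from lists of size $(4+o(1))d/\log d$ when $s=d^{o(1)}$ and $t=o(\log d/\log\log d)$. We reduce the constant to $1$ and show that, for bounded or slowly growing $t$, the parameter $s$ may be as large as $d^{1-o(1)}$. The exponent $1$ is best possible. In particular, for every fixed $\gamma>0$, a graph of maximum degree $\Delta$ in which each edge lies in at most $\Delta^{1-\gamma}$ triangles has chromatic number at most $(1+o(1))\Delta/\log\Delta$, which is Molloy's bound for triangle-free graphs. The best previous constant was $1/\gamma$.
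\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds for large forbidden subgraphs}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{$F$-free} if it contains no copy of $F$, induced or not, and \emph{almost bipartite} if it is a subgraph of some $K_{1,s,t}$. Sharpening a theorem of Johansson \cite{Joh1}, Molloy \cite{Mol} proved that triangle-free graphs $G$ of maximum degree $\Delta$ satisfy
\begin{equation}\label{eq:molloy}
\chi(G)\le(1+o(1))\frac{\Delta}{\log\Delta}.
\end{equation}
The constant cannot be smaller than $1/2$ \cite{Bol}, and any value below $1$ would improve Shearer's bound \cite{She} on the independence number. We study how far the hypothesis can be relaxed.

\begin{ques}
How fast may $s$ and $t$ grow with $\Delta$ if \eqref{eq:molloy} is to hold for all $K_{1,s,t}$-free graphs?
\end{ques}

For fixed $s$ and $t$, Alon, Krivelevich, and Sudakov \cite{AKS} showed that $\chi(G)=O(\Delta/\log\Delta)$. Anderson, Bernshteyn, and Dhawan \cite{ABD} obtained the uniform constant $4$, allowing $s=\Delta^{o(1)}$ and $t=o(\log\Delta/\log\log\Delta)$. Davies and Tan \cite{DT} recently lowered it to $1$ for $s=t$ in this range. There has also been progress on other fixed graphs $F$. Following work of Dhawan, Janzer, and Methuku \cite{DJM}, the bound \eqref{eq:molloy} was proved for all $3$-colorable $F$ by Deng, Tang, and Yang \cite{DTY}, and a preprint of OpenAI \cite{OAI} gives $O_F(\Delta/\log\Delta)$ for every $F$.

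Much less is known when $s$ is a power of $\Delta$. Consider the case $t=1$, in which every edge lies in fewer than $s$ triangles. Such graphs may contain $K_{s+1}$, so results about a fixed $F$ do not apply. The best bound we know of is
\begin{equation}\label{eq:old}
\chi(G)\le(1+o(1))\frac{\Delta}{\log(\Delta/s)};
\end{equation}
see \cite{DKPS,DT}. For $s=\Delta^{0.99}$ this is $100$ times \eqref{eq:molloy}, and for $s=\Delta^{1-o(1)}$ it is of larger order. Better results are available if \emph{every} pair of vertices, adjacent or not, has at most $\Delta/\mathrm{polylog}\,\Delta$ common neighbors. Under this assumption Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} proved Shearer's bound, and Bradshaw, Dhawan, Methuku, and Wigal \cite{BDMW} proved \eqref{eq:molloy}. The assumption already fails for many triangle-free graphs, however. We show that \eqref{eq:molloy} holds for almost linear $s$ with no condition on nonadjacent pairs.

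\begin{theo}\label{thm:graph}
For every $\epsilon>0$ there is $C>0$ such that the following holds for all large $\Delta$. If $G$ is a $K_{1,s,t}$-free graph of maximum degree at most $\Delta$ and
\[
s\le \Delta/(\log\Delta)^{Ct\sqrt{\log\Delta}},
\]
then $\chi(G)\le(1+\epsilon)\Delta/\log\Delta$.
\end{theo}

To our knowledge, even the resulting bound on the independence number is new.

\begin{corl}
Fix $\gamma>0$. If $G$ has $n$ vertices and maximum degree $\Delta$, and each edge lies in at most $\Delta^{1-\gamma}$ triangles, then $\alpha(G)\ge(1-o(1))\,n\log\Delta/\Delta$.
\end{corl}

\begin{table}[t]
\caption{Upper bounds on $\chi(G)$, up to a factor $1+o(1)$.}\label{table}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Hypothesis & Bound & Reference\\\hline\hline
triangle-free & $\Delta/\log\Delta$ & \cite{Mol}\\\hline
$K_{1,s,t}$-free, $s=\Delta^{o(1)}$, $t=o(\log\Delta/\log\log\Delta)$ & $4\Delta/\log\Delta$ & \cite{ABD}\\\hline
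$K_{1,t,t}$-free, $t=o(\log\Delta/\log\log\Delta)$ & $\Delta/\log\Delta$ & \cite{DT}\\\hline
all codegrees at most $\Delta/\log^{32}\Delta$ & $\Delta/\log\Delta$ & \cite{BDMW}\\\hline
$K_{1,s,1}$-free, $s=\Delta^{1-\gamma}$ & $\Delta/(\gamma\log\Delta)$ & \cite{DKPS,DT}\\\hline
$K_{1,s,t}$-free, $s=\Delta^{1-\gamma}$, $t=o(\sqrt{\log\Delta}/\log\log\Delta)$ & $\Delta/\log\Delta$ & Theorem~\ref{thm:graph}\\\hline
\end{tabular}
\end{table}

Table~\ref{table} compares these bounds. Theorem~\ref{thm:graph} cannot be deduced from the sparsity of neighborhoods alone, which is all that \eqref{eq:old} uses. To see this, take a triangle-free $k$-regular graph with independence ratio at most $(2+o(1))\log k/k$ \cite{Bol} and blow up each vertex into a clique of size $b$. Every subgraph of a neighborhood then has average degree at most $3b$, yet $\chi\ge(1/2-o(1))\Delta/\log(\Delta/b)$.

The clique $K_{s+t}$ is $K_{1,s,t}$-free, so the conclusion of Theorem~\ref{thm:graph} fails for $s\ge(1+\epsilon)\Delta/\log\Delta$. For fixed $t$, our range of $s$ is therefore optimal up to a factor $\Delta^{o(1)}$. We have not been able to remove this factor.

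\begin{prob}
Does \eqref{eq:molloy} hold whenever each edge lies in $o(\Delta/\log\Delta)$ triangles?
\end{prob}

\subsection{DP-coloring}

Like the main result of \cite{ABD}, ours holds for the DP-colorings (or correspondence colorings) of Dvo\v{r}\'ak and Postle \cite{DP}, with all the hypotheses placed on the cover.

\begin{defn}
A \emph{DP-cover} of a graph $G$ is a pair $\mathcal H=(L,H)$, where $H$ is a graph whose vertices, called \emph{colors}, are partitioned into independent sets $L(v)$, $v\in V(G)$, called \emph{lists}. The edges between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. A \emph{proper $\mathcal H$-coloring} is a choice of pairwise nonadjacent colors $\phi(v)\in L(v)$, one for each $v\in V(G)$.
\end{defn}

\begin{theo}[Anderson--Bernshteyn--Dhawan \cite{ABD}]\label{thm:ABD}
There is $a>0$ such that the following holds for $0<\epsilon\le1$ and $d$ large in terms of $\epsilon$. Let $s\le d^{a\epsilon}$ and $t\le a\epsilon\log d/\log\log d$. If $H$ is $K_{1,s,t}$-free, $\Delta(H)\le d$, and all lists have size at least $(4+\epsilon)d/\log d$, then $G$ has a proper $\mathcal H$-coloring.
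\end{theo}

Our main theorem strengthens this as follows.

\begin{theo}\label{thm:main}
For every $\epsilon>0$ there are $C$ and $d_0$ with the following property. Let $d\ge d_0$, and let $s$, $t$ be positive integers such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s\le d/(\log d)^{Ct\sqrt{\log d}}$, or
\item $s\le d^{1/C}$ and $t\le\log d/(C\log\log d)$.
\end{enumerate}
If $\mathcal H=(L,H)$ is a DP-cover of $G$ such that $H$ is $K_{1,s,t}$-free, $\Delta(H)\le d$, and all lists have size at least $(1+\epsilon)d/\log d$, then $G$ has a proper $\mathcal H$-coloring.
\end{theo}

The main contribution is (a). We include (b), which takes only a few extra lines, so that the whole range of Theorem~\ref{thm:ABD} is covered. The case $s=t=1$ confirms a conjecture of Cambie and Kang \cite{CK}. Part (a) follows from a statement about the codegrees of adjacent colors, which also permits larger codegrees in exchange for longer lists. Throughout, $N(c)$ denotes the neighborhood of $c$ in $H$.

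\begin{theo}\label{thm:codeg}
For every $0<\epsilon\le1/10$ there are $C$ and $d_0$ with the following property. Let $d\ge d_0$ and $(\log\log d)^2\le h\le(\log d)/(1+\epsilon)$. Let $\mathcal H=(L,H)$ be a DP-cover of $G$ with $\Delta(H)\le d$ and all lists of size at least $d/h$. Suppose that each color $c$ has at most $d^{\epsilon/100}$ neighbors $z$ with
\[
|N(c)\cap N(z)|>d/(\log d)^{C\sqrt h}.
\]
Then $G$ has a proper $\mathcal H$-coloring.
\end{theo}

Distinct colors in one list are at distance at least $3$ in $H$, so every DP-cover of a $K_{1,s,t}$-free graph is $K_{1,s,t}$-free. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:graph}, even for the DP-chromatic number. For $t=1$ and larger $s$, Theorem~\ref{thm:codeg} improves \eqref{eq:old} to
\[
\chi(G)=O\left(\frac{\Delta}{\log\Delta}+\frac{\Delta(\log\log\Delta)^2}{\log^2(\Delta/s)}\right)\qquad\text{whenever }\log(\Delta/s)\gg(\log\log\Delta)^2 .
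\]

\subsection{Proof strategy}

We use a nibble in which every color carries a weight, as in Johansson's proof \cite{Joh1} (see \cite[Chapter 13]{MR}). The weight of a color drops to $0$ when a neighbor is used and increases slightly otherwise, so that its mean is preserved. The weights of adjacent colors $c$ and $z$ then become correlated at a rate given by the weight of $N(c)\cap N(z)$. In \cite{CJMS,BDMW}, common neighborhoods are kept small by concentration. This is impossible here. The set $N(c)\cap N(z)$ may consist of twins that survive or vanish together, and the rare event that it becomes heavy can multiply the weights of $c$ and $z$ by a power of $d$. We use three devices instead.

\emph{Menus.} A vertex first samples a short menu of \emph{candidates} and then picks its color from the menu. Two colors become \emph{linked} when they are adjacent to a common candidate. The product of the weights of pairwise unlinked colors is a supermartingale. This bounds the number of pairwise unlinked candidates in a prescribed set, without any concentration.

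\emph{Marks.} We must also prevent $N(c)$ from producing many candidates that are linked to each other. To do so, we \emph{mark} each candidate $y$ with a tiny probability. A mark deletes the colors linked to $y$ and multiplies the weights of the neighbors of $y$ by a large factor. The deletions are too rare to cost anything. But when outcomes are weighted by the weight of some $c\in N(y)$, marks are frequent, so from the viewpoint of $c$ a group of linked colors soon disappears. Large boosts inside neighborhoods were used for a different purpose by Johansson \cite{Joh2}.

\emph{Levels.} A mark creates a heavy group of linked colors, and handling that group requires a still larger boost. To limit this escalation, we color $V(G)$ in $m$ consecutive \emph{levels} and let a mark boost only the colors of later levels. Boosts then grow by a polylogarithmic factor per level, and a color is unprotected only from its own level. Each group of linked common candidates correlates $c$ and $z$ by a factor $\exp(O(m(\log\log d)^2+(\log d)/m))$. Optimizing $m$ gives the range in Theorem~\ref{thm:main}(a).

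\subsubsection*{A road map}
The tools we need are in \S\ref{sec:prelim}. In \S\ref{sec:proc} we define one round of the procedure and a potential that controls it. The round is analyzed in \S\ref{sec:round}, with the expectation and concentration estimates deferred to \S\ref{sec:exp} and \S\ref{sec:conc}. In \S\ref{sec:final} we iterate and deduce the theorems.

\section{Preliminaries}\label{sec:prelim}

We write $x_+=\max\{x,0\}$, and $w(X)=\sum_{x\in X}w(x)$ for a weight function $w$. We use three standard probabilistic facts \cite{MR,McD}.

\begin{theo}[Lov\'asz Local Lemma]
Suppose that each event in a finite family has probability at most $p<1$ and is mutually independent of all but at most $k$ of the others. If $4pk\le1$, then with positive probability none of the events occurs.
\end{theo}

\begin{theo}[Chernoff bound]
Let $X$ be a sum of independent indicator variables. Then $\P[X\ge2\nu]\le e^{-\nu/3}$ for $\nu\ge\E X$, and $\P[X\le(1-\gamma)\E X]\le e^{-\gamma^2\E X/2}$ for $0<\gamma<1$.
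\end{theo}

\begin{theo}[McDiarmid's inequality]
Let $X$ be a function of independent trials such that changing the $i$th trial changes $X$ by at most $b_i$. Then $\P[|X-\E X|\ge a]\le2\exp(-2a^2/\sum_ib_i^2)$.
\end{theo}

The forbidden subgraph enters only through a weighted form of the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}.

\begin{lemma}\label{lem:KST}
Let $H$ be $K_{1,s,t}$-free, let $c\in V(H)$, and let $w\colon N(c)\to[0,\lambda]$ have total weight at most $A$, where $\lambda>0$. If $\gamma>0$ and $(\gamma/2)^tA\ge s\lambda$, then fewer than $2t/\gamma$ colors $y\in N(c)$ satisfy $w(N(c)\cap N(y))>\gamma A$.
\end{lemma}

\begin{proof}
Suppose that the set $Y$ of such colors has size $n\ge2t/\gamma$. Let $n_x=|N(x)\cap Y|$ for $x\in N(c)$, so that $\sum_xw(x)n_x\ge\gamma An$. The function $f(r)=(r-t)_+^t$ is convex and nondecreasing, and $f(0)=0$. Therefore
\[
\sum_xw(x)f(n_x)\ge Af(\gamma n)\ge A(\gamma n/2)^t\ge s\lambda n^t.
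\]
On the other hand, there are at least $f(n_x)$ ordered $t$-tuples of distinct elements of $N(x)\cap Y$. Any $t$ distinct elements of $Y$ have at most $s-1$ common neighbors in $N(c)$. So the sum is at most $(s-1)\lambda n^t$, a contradiction.
\end{proof}

\section{The Coloring Procedure}\label{sec:proc}

Fix $0<\epsilon\le1/10$ and put $\delta=\epsilon/100$ and $\tau=\log d$. We assume that $d$ is large, and implicit constants may depend on $\epsilon$. We treat two cases together. In \emph{Case A}, the cover satisfies the hypotheses of Theorem~\ref{thm:codeg}. In \emph{Case B}, it satisfies those of Theorem~\ref{thm:main}(b), and we set $h=\tau/(1+\epsilon)$.

We may assume that all lists have size exactly $q=\lceil d/h\rceil$. After discarding the edges of $G$ with empty matchings, we have $\Delta(G)\le d^2$. For $X\subseteq V(G)$, write $L(X)=\bigcup_{v\in X}L(v)$. We often use the fact that a color has at most one neighbor in each list. In particular, distinct colors in a list have disjoint closed neighborhoods.

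Call an event \emph{likely} if it fails with probability $\exp(-\Omega(\tau^2))$. In each random experiment below, the independent trials are attached to vertices of $G$ or to their colors. We consider $d^{O(1)}$ likely events for each vertex $v$, each determined by the trials within distance $4$ of $v$. By the Local Lemma, some outcome satisfies all of these events.

\subsection{Parameters}
Let $m=\lceil\delta^{-2}\sqrt h/\log\tau\rceil$ in Case A and $m=\lceil\delta^{-2}\rceil$ in Case B. Define
\begin{gather*}
Q=\lceil\tau^2\rceil,\qquad \hat Q=(1+12\delta)Q,\qquad \eta=\tau^{-11},\qquad \beta=\tau^{16},\qquad \lambda=d^{-50\delta},\qquad \rho=\frac{h}{\delta m},\\
R_j=\beta^{2j-1},\qquad B_j=\beta^{2j}\quad(1\le j\le m),\qquad B=2B_m,\qquad \sigma=\beta^{-2m-2},\\
J=4\delta^{-2}\log B,\qquad \theta=\frac1{JQ},\qquad D=\theta^{-1}\log(\hat Q\tau^2),\qquad \mu_0=\tau^{-3/4}.
\end{gather*}
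In both cases,
\begin{equation}\label{eq:params}
\rho\le\delta h,\qquad \log\tau\le J=O(\sqrt h),\qquad D=O(Q\sqrt h\log\tau),\qquad B=d^{o(1)}.
\end{equation}
In Case A we also set
\[
\mu_1=\hat QB\exp\left(\frac{2(D+1)}{Q}+4\rho\right),\qquad \mu_2=(2\tau^2\mu_1)^{1/\delta}.
\]
Here $\rho\le\sqrt h\log\tau$, so $\log\mu_2=O(\sqrt h\log\tau)$ and $\mu_2=d^{o(1)}$. We choose the constant $C$ in Theorem~\ref{thm:codeg} so that $\mu_2^2\le\tau^{C\sqrt h}$. Then all but at most $d^\delta$ neighbors of a color $c$ belong to
\[
\widetilde N(c)=\{z\in N(c):|N(c)\cap N(z)|\le d/\mu_2^2\}.
\]

Give each vertex $v$ a \emph{level} $g(v)\in\{1,\dots,m\}$, and let $g(c)=g(v)$ for $c\in L(v)$. If the levels are independent and uniform, then by the Chernoff bound it is likely that a given color has at most $2d/m$ neighbors of its own level. We fix levels for which this holds for every color.

\subsection{States and the potential}
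We color in rounds. Between rounds, the \emph{state} consists of the following data.
\begin{itemize}
\item A set $U$ of uncolored vertices and a proper coloring $\phi$ of the other vertices.
\item A set $M$ of colors of colored vertices, called \emph{candidates}. Each candidate $y$ was created in some round and has a \emph{cluster} $\Cl(y)\subseteq N(y)$. Some candidates are \emph{marked}.
\item Weights $p\colon V(H)\to[0,\infty)$. Candidates have weight $1/\hat Q$, and the other colors of colored vertices have weight $0$.
\end{itemize}
Initially $U=V(G)$, $M=\emptyset$, and $p\equiv1/q$. A color is \emph{alive} if it lies in $L(U)$ and has positive weight. Two distinct colors are \emph{linked} if some cluster contains both, and a set is \emph{unlinked} if no two of its elements are linked. Let $\Lambda(c)$ be the set of colors linked to $c$, and put
\[
N^\circ(c)=N(c)\setminus\Lambda(c),\qquad M(c)=M\cap N(c),\qquad M^-(c)=\{y\in M(c):g(y)<g(c)\}.
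\]
Let $M^*(c)$ be the set of marked elements of $M^-(c)$. Let $\kappa_c(x)$ be the number of $y\in M^-(c)$ linked to $x$, where for $x\in M$ we count only those $y$ created in an earlier round than $x$. Finally, set
\[
Z(X,\mu)=\sum_{\substack{S\subseteq X\\ S\text{ unlinked}}}\ \prod_{x\in S}\mu\,p(x),\qquad
\Gamma(c,z)=(1-1/Q)^{-|M(c)\cap N(z)|}\,B^{|M^*(c)\cap N(z)|}.
\]

The \emph{potential} of a color $c\in L(U)$ is $\Psi_c=\Psi^1_c+\dots+\Psi^6_c$, where
\begin{align*}
\Psi^1_c&=\sum_{x\in N^\circ(c)}p(x)\left(\frac{(1-\theta)^{-\kappa_c(x)}}{\tau^2}+\frac{\one[g(x)=g(c)]}{\rho}\right),\\
\Psi^2_c&=\delta e^{-\mu_0h}\,Z(N^\circ(c),\mu_0),\\
\Psi^3_c&=\frac{\log B}{\delta\tau}\Big(|M^*(c)|+2\theta\,\big(2Q\tau-|M(c)|\big)_+\Big),\\
\Psi^4_c&=\sum_{x\in\Lambda(c)\cap L(U)}\frac{p(x)}{R_{g(x)}}.
\end{align*}
In Case A, the last two terms are
\[
\Psi^5_c=\frac{\delta}{2d}\sum_{z\in\widetilde N(c)}Z\big(N^\circ(c)\cap N(z),\mu_2\big),\qquad
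\Psi^6_c=\beta\sum_{z\in\widetilde N(c)\cap L(U)}p(z)\,\frac{Z\big(N^\circ(c)\cap N^\circ(z),\mu_1\big)-1}{\Gamma(c,z)}.
\]
In Case B, they are $\Psi^5_c=0$ and $\Psi^6_c=\beta\,p\big(N(c)\cap\Lambda(c)\cap L(U)\big)$.

The first three terms keep $p(c)$ small. The term $\Psi^4_c$ makes it unlikely that a mark deletes $c$, and $\Psi^6_c$ controls the neighbors linked to $c$. The term $\Psi^5_c$ is needed only for concentration.

When all other data are fixed, $\Psi_c$ is a polynomial in the weights with nonnegative coefficients and degree at most $1$ in each variable. For $v\in U$ we track
\[
F_v=\sum_{c\in L(v)}p(c)(1-\Psi_c)_+ .
\]
To \emph{clean} is to set $p(c)=0$ simultaneously for all alive $c$ with $\Psi_c\ge1$. Cleaning does not decrease any $F_v$, and afterwards every alive color has potential less than $1$.

\subsection{One round}
Let $j$ be the lowest level present in $U$, and let $U_j$ be the set of vertices of $U$ at that level.

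\begin{enumerate}[label=(S\arabic*),itemsep=4pt]
\item Choose a set $W\subseteq U_j$ and remove it from $U$. The colors in $L(W)$ are no longer alive, but they keep their weights for now.

\item Sample each $x\in L(W)$ independently with probability $\hat Qp(x)$. For each $u\in W$, choose a \emph{menu} $M_u\subseteq L(u)$ of $Q$ sampled colors, none of which has a sampled neighbor. Give weight $1/\hat Q$ to the colors in the menus and weight $0$ to the rest of $L(W)$.

An alive color $c$ is \emph{spoiled} if it has two sampled neighbors or a sampled neighbor linked to $c$. In Case B, it is also spoiled if it has a sampled neighbor $y$ with $p(N(c)\cap N(y)\cap L(U))>\sigma$. Give weight $0$ to all spoiled colors, and clean.

\item Add every menu color $y$ to $M$, and let $\Cl(y)$ be the set of its alive neighbors. By (S2), the new clusters are pairwise disjoint. Pick $\phi(u)\in M_u$ uniformly for each $u\in W$, and mark each new candidate with probability $\theta/B_j$, all independently. For $c$ in a new cluster $\Cl(y)$, put
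\[
\pi(c)=\frac{\one[y\text{ is not picked}]}{1-1/Q},\qquad
\zeta(c)=\begin{cases}1&\text{if }g(c)=j,\\ 1-\theta+B_j\one[y\text{ is marked}]&\text{if }g(c)>j.\end{cases}
\]
For all other colors put $\pi(c)=\zeta(c)=1$. Multiply each weight $p(c)$ by $\xi(c)=\pi(c)\zeta(c)$. Then give weight $0$ to every color in $L(U)$ that is linked to a marked new candidate.

\item Clean.
\end{enumerate}

A color with a picked neighbor gets weight $0$, and weights equal to $0$ stay so. Since the colors in the menus are pairwise nonadjacent, $\phi$ remains proper. Moreover, at all times every alive color $c$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Every $y\in M(c)$ satisfies $g(y)\le g(c)$ and $y\in N^\circ(c)$. The elements of $M(c)$ were created in distinct rounds.
\item The set $M^*(c)$ is unlinked.
\item $p(c)\le q^{-1}(1-1/Q)^{-|M(c)|}B^{|M^*(c)|}$.
\end{enumerate}
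Indeed, a color acquires links only while it is alive, so (P1) follows from the order of the levels and the removal of spoiled colors. A color linked to a marked candidate $y$ cannot become a candidate in a later round than $y$, which gives (P2). Property (P3) follows from the definition of $\xi$.

Call a state \emph{good} if it is obtained from the initial state by some number of rounds, every alive color has potential less than $1$, and every $v\in U$ satisfies $F_v\ge1-8\delta$ and $p(L(v))\le2$.

\begin{lemma}\label{lem:round}
Consider a good state with $U\ne\emptyset$ in which every color has at most $d^*$ neighbors in $L(U_j)$. Then a round can be carried out so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $v$ that stays uncolored, $F_v$ decreases by at most $O(\tau^{-14})$ and $p(L(v))$ increases by at most $\tau^{-14}$.
\item If $d^*\le d^\delta$, then $W=U_j$. Otherwise every color has at most $(1-\eta/2)d^*$ neighbors in $L(U_j\setminus W)$.
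\end{enumerate}
\end{lemma}

\section{Proof of Lemma~\ref{lem:round}}\label{sec:round}

We begin with the consequences of having small potential.

\begin{lemma}\label{lem:bounds}
At the start of the round, and again at the end of \textup{(S2)}, every alive color $c$ satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|M(c)|\le Q\tau$ and $p(c)\le\lambda$.
\item The alive colors in $N(c)\cap\Lambda(c)$ have total weight at most $2/\beta$, and those in $N(c)$ have total weight at most $2\tau^2$.
\item For each $i$, the alive colors of level at most $i$ in $\Lambda(c)$ have total weight at most $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At both times all alive colors have potential less than $1$. Part (iii) follows from $\Psi^4_c<1$. Since $M(c)\subseteq N^\circ(c)$ and candidates have weight $1/\hat Q$, the bound $\Psi^1_c<1$ gives
\begin{equation}\label{eq:psi1}
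p(N^\circ(c))\le\tau^2,\qquad |M(c)\setminus M^-(c)|\le\hat Q\rho,\qquad \kappa_c(y)\le D\ \text{ for all }y\in M(c).
\end{equation}
Thus, in order of creation, each element of $M^-(c)$ is linked to at most $D$ earlier ones.

(i) Let $a=\mu_0/\hat Q$, so $aD=o(1)$ by \eqref{eq:params}. If $X$ is an initial segment of $M^-(c)$ and $y$ is the next element, then
\[
Z(X\cup\{y\},\mu_0)=Z(X,\mu_0)+aZ(X\setminus\Lambda(y),\mu_0)\ge\big(1+a(1+a)^{-D}\big)Z(X,\mu_0).
\]
Together with $\Psi^2_c<1$, this yields
\[
\exp\big((1-o(1))a|M^-(c)|\big)\le Z(N^\circ(c),\mu_0)\le e^{\mu_0h}/\delta,
\]
so $|M^-(c)|\le\hat Q(h+o(\tau))$. Since $\rho\le\delta h$ and $h\le\tau/(1+\epsilon)$, we get
\[
|M(c)|\le\left(\frac{(1+12\delta)(1+\delta)}{1+\epsilon}+o(1)\right)Q\tau\le\left(1-\frac{3\epsilon}{4}\right)Q\tau.
\]
The bound $\Psi^3_c<1$ gives $B^{|M^*(c)|}\le d^\delta$. As $q\ge d/\tau$, (P3) implies $p(c)\le d^{-3\epsilon/4+\delta+o(1)}\le\lambda$.

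(ii) By \eqref{eq:psi1} it suffices to prove the first assertion. In Case B it follows at once from $\Psi^6_c<1$. In Case A, let $z\in\widetilde N(c)$ be alive and linked to $c$. Then $Y=M(c)\cap N(z)$ is nonempty, and $Y\subseteq N^\circ(c)\cap N^\circ(z)$ by (P1) for $c$ and $z$. Let $k\ge1$ be the largest size of an unlinked subset of $Y$.

Greedy coloring splits $Y\cap M^-(c)$ into at most $D+1$ unlinked sets, so $|Y|\le(D+1)k+\hat Q\rho$. Also $|Y\cap M^*(c)|\le k$ by (P2). Hence
\[
\Gamma(c,z)\le\exp\left(\frac{2(D+1)k}{Q}+4\rho\right)B^k\le(\mu_1/\hat Q)^k\le Z\big(N^\circ(c)\cap N^\circ(z),\mu_1\big)-1.
\]
So $z$ contributes at least $\beta p(z)$ to $\Psi^6_c$, and all such $z$ have total weight at most $1/\beta$. By (i), the alive colors in $N(c)\setminus\widetilde N(c)$ have total weight at most $d^\delta\lambda\le1/\beta$.
\end{proof}

We now carry out the steps of the round in turn.

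\begin{lemma}\label{lem:W}
There is $W\subseteq U_j$ satisfying Lemma~\ref{lem:round}\textup{(ii)} such that $p(N(c)\cap L(W))\le4\eta\tau^2$ for every color $c$ that is alive at the start of the round.
\end{lemma}

\begin{proof}
If $d^*\le d^\delta$, then $W=U_j$ works because $d^\delta\lambda\le4\eta\tau^2$. Otherwise, put each vertex of $U_j$ into $W$ independently with probability $\eta$. The neighbors of a color $c$ lie in distinct lists. By McDiarmid's inequality, $|N(c)\cap L(U_j\setminus W)|$ exceeds $(1-\eta/2)d^*$ with probability at most $2\exp(-\eta^2d^*/2)$. If $c$ is alive, then by Lemma~\ref{lem:bounds} the variable $p(N(c)\cap L(W))$ has mean at most $2\eta\tau^2$, and the squares of the weights involved sum to at most $2\lambda\tau^2$. So both required bounds are likely, and the Local Lemma applies.
\end{proof}

Fix such a set $W$. Removing it from $U$ does not increase any potential.

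\begin{lemma}\label{lem:menus}
Step \textup{(S2)} can be carried out so that each $F_v$, $v\in U$, decreases by at most $O(\tau^{-14})$, and each alive color is linked to at most $2\hat QR_j$ sampled colors.
\end{lemma}

\begin{proof}
The sampling probabilities are at most $\hat Q\lambda<1$. It suffices to show that each requirement is likely. For the last requirement, this follows from Lemma~\ref{lem:bounds}(iii) at the start of the round and the Chernoff bound.

Let $u\in W$. A color $x\in L(u)$ is sampled and has no sampled neighbor with probability at least $\hat Qp(x)(1-4\eta\tau^2\hat Q)$. These events are independent for distinct $x\in L(u)$. Since $p(L(u))\ge1-8\delta$, the expected number of them that occur is at least $(1+3\delta)Q$. By the Chernoff bound it is likely that a menu $M_u$ exists.

Next let $c$ be alive. By Lemmas~\ref{lem:W} and~\ref{lem:bounds}(ii), the probability that $c$ has two sampled neighbors or a linked sampled neighbor is at most
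\[
(4\eta\tau^2\hat Q)^2+2\hat Q/\beta=O(\tau^{-14}).
\]
In Case B, apply Lemma~\ref{lem:KST} to the weights of the alive neighbors of $c$, with $A=2\tau^2$ and $\gamma=\sigma/A$. Here $\log(2/\gamma)=O(\log\tau)$, so $(\gamma/2)^t\ge d^{-\epsilon/4}\ge s\lambda$ if the constant $C$ in Theorem~\ref{thm:main} is large enough. Thus only $\tau^{O(1)}$ colors $y$ can trigger the additional rule, and one of them is sampled with probability at most $\tau^{O(1)}\lambda$. In both cases, $c$ is spoiled with probability $O(\tau^{-14})$.

Let $\tilde p(x)=\one[x\text{ is sampled}]/\hat Q$ on $L(W)$, and let $\tilde p=p$ elsewhere. Since $\Psi_c$ has degree at most $1$ in each weight, $\E\Psi_c(\tilde p)=\Psi_c(p)$. Therefore the variable
\[
X_c=p(c)\,\one[c\text{ is not spoiled}]\,\big(1-\Psi_c(\tilde p)\big)_+
\]
has mean at least $p(c)(1-\Psi_c(p)-O(\tau^{-14}))$. The term $\Psi^4_c$ no longer involves $L(W)$, so $X_c$ depends only on the sampling in $N(c)$. Hence, for $v\in U$, the variables $X_c$ with $c\in L(v)$ alive are independent. They satisfy $0\le X_c\le p(c)$, and $\sum_{c\in L(v)}p(c)^2\le2\lambda$. By McDiarmid's inequality it is likely that their sum is at least $F_v-O(\tau^{-14})$. By monotonicity of the potentials, this sum is a lower bound for the value of $F_v$ after (S2).
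\end{proof}

Fix such an outcome of (S2). From here until the end of \S\ref{sec:conc}, the word ``alive'' and all unprimed quantities refer to the end of (S2), and primed quantities refer to the end of (S3).

\begin{lemma}\label{lem:exp}
Every alive color $c$ satisfies
\[
(1-1/\beta)\,p(c)\le\E[p'(c)]\le p(c)\qquad\text{and}\qquad \E[p'(c)\Psi'_c]\le p(c)\big(\Psi_c+O(\tau^{-14})\big).
\]
\end{lemma}

\begin{lemma}\label{lem:conc}
For each $v\in U$, it is likely that $F'_v$ and $p'(L(v))$ are within $\tau^{-14}$ of their means.
\end{lemma}

These two lemmas are proved in the next two sections. By Lemma~\ref{lem:exp}, we have $\E[p'(L(v))]\le p(L(v))$ and
\[
\E F'_v\ge\sum_{c\in L(v)\text{ alive}}\E\big[p'(c)(1-\Psi'_c)\big]\ge F_v-O(\tau^{-14}).
\]
Linked colors have a common neighbor, so $F'_v$ and $p'(L(v))$ depend only on the trials within distance $4$ of $v$. By the Local Lemma, some outcome of (S3) satisfies the conclusion of Lemma~\ref{lem:conc} for all $v\in U$. Step (S4) does not decrease $F_v$, and only (S3) can increase $p(L(v))$. This proves Lemma~\ref{lem:round}.\qed

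\section{Proof of Lemma~\ref{lem:exp}}\label{sec:exp}

We have $\E\pi(c)=\E\zeta(c)=\E\xi(c)=1$ and $p'\le\xi p$. By Lemma~\ref{lem:menus}, the probability that $c$ is linked to a marked new candidate is at most $2\hat QR_j\theta/B_j\le1/\beta$. This event is independent of $\xi(c)$, because a new candidate adjacent to $c$ is not linked to $c$. The bounds on $\E[p'(c)]$ follow.

Suppose that no two elements of a set $S$ of colors lie in the same new cluster. Then
\begin{equation}\label{eq:product}
\E\prod_{x\in S}\xi(x)=\E\prod_{x\in S}\pi(x)\le1.
\end{equation}
Indeed, the factors $\zeta(x)$, $x\in S$, are independent of each other and of the picks. Different menus are independent, and $k$ given colors in one menu all avoid being picked with probability $1-k/Q\le(1-1/Q)^k$.

We now bound the contributions of the six terms to $\E[p'(c)\Psi'_c]$. If $c$ is adjacent to a new candidate, we denote this unique candidate by $y$.

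\smallskip
\emph{The terms $\Psi^2$ and $\Psi^5$.} Each monomial present after (S3) corresponds to a set $S$ such that $S\cup\{c\}$ is unlinked after (S3). This monomial was present before, with the same coefficient, and \eqref{eq:product} applies to $S\cup\{c\}$. So these terms contribute at most $p(c)(\Psi^2_c+\Psi^5_c)$.

\smallskip
\emph{The term $\Psi^1$.} Let $x\in N(c)$ have $p(x)>0$ and not be linked to $c$ after (S3). If $\kappa'_c(x)=\kappa_c(x)$, we apply \eqref{eq:product} to $\{c,x\}$. Otherwise $\kappa'_c(x)=\kappa_c(x)+1$, $g(c)>j$, and $x$ is alive and linked to $y$. If $y$ is marked, then $p'(x)=0$, and if not, then $\zeta(c)=1-\theta$. Hence
\[
\E[p'(c)p'(x)]\le(1-\theta)\,p(c)p(x)\,\E[\pi(c)\pi(x)\zeta(x)]\le(1-\theta)\,p(c)p(x).
\]
This cancels the growth of the coefficient, so the contribution is at most $p(c)\Psi^1_c$.

\smallskip
\emph{The term $\Psi^3$.} If $y$ does not exist, this term does not change. Otherwise $2\theta(2Q\tau-|M(c)|)_+$ decreases by $2\theta$, by Lemma~\ref{lem:bounds}(i), while
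\[
\E\big[\xi(c)\one[y\text{ is marked}]\big]\le(B_j+1)\theta/B_j\le2\theta.
\]
So the contribution is at most $p(c)\Psi^3_c$.

\smallskip
\emph{The term $\Psi^4$.} A color in $\Lambda'(c)$ that does not share a new cluster with $c$ was already in $\Lambda(c)$. By \eqref{eq:product}, such colors contribute at most $p(c)\Psi^4_c$. Now let $x\in\Cl(y)$. Then $\E[\xi(c)\xi(x)]\le4B_j$, and this improves to $2$ if $g(x)=j$. In either case $\E[\xi(c)\xi(x)]/R_{g(x)}\le4/\beta$. As $y$ was alive at the start of the round, Lemma~\ref{lem:bounds}(ii) gives $p(\Cl(y))\le2\tau^2$. So these colors contribute at most $8\tau^2p(c)/\beta=8\tau^{-14}p(c)$.

\smallskip
\emph{The term $\Psi^6$ in Case A.} Consider a monomial present after (S3), given by an alive color $z$ and a nonempty set $S$. It was also present before. Both $S\cup\{c\}$ and $S\cup\{z\}$ are unlinked after (S3). If $c$ and $z$ do not share a new cluster, then $\Gamma'(c,z)=\Gamma(c,z)$, and we apply \eqref{eq:product} to $S\cup\{c,z\}$. If they do, then $\xi(c)\le\Gamma'(c,z)/\Gamma(c,z)$ for every outcome, and we apply \eqref{eq:product} to $S\cup\{z\}$. In both cases,
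\[
\E\left[\frac{p'(c)p'(z)}{\Gamma'(c,z)}\prod_{x\in S}p'(x)\right]\le\frac{p(c)p(z)}{\Gamma(c,z)}\prod_{x\in S}p(x).
\]
So the contribution is at most $p(c)\Psi^6_c$.

\smallskip
\emph{The term $\Psi^6$ in Case B.} Since $c$ is not spoiled, $p(N(c)\cap\Cl(y))\le\sigma$. Arguing as for $\Psi^4$, we find that the contribution is at most $p(c)(\Psi^6_c+4\beta B_m\sigma)=p(c)(\Psi^6_c+4/\beta)$.

\smallskip
Adding these bounds completes the proof.\qed

\section{Proof of Lemma~\ref{lem:conc}}\label{sec:conc}

An individual potential $\Psi'_c$ need not be concentrated. We show instead that a single trial has little effect on a whole list.

The new candidates and links are determined by (S2). So $\Psi'_c$ is a polynomial in the new weights of the colors in
\[
T(c)=\{x\in N(c)\cup\Lambda'(c):x\text{ is alive}\},
\]
all other weights in it being fixed. Its coefficients depend on the outcome of (S3) only through the mark of the new candidate adjacent to $c$, if there is one. Note that $0\le p'(x)\le2Bp(x)$ for all $x$.

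\begin{lemma}\label{lem:lip}
Let $c$ be alive, and fix the coefficients of $\Psi'_c$. On the box $0\le w(x)\le2Bp(x)$, $x\in T(c)$, the function $w\mapsto(1-\Psi'_c(w))_+$ is $d^{3\delta}$-Lipschitz with respect to the $\ell_1$-norm.
\end{lemma}

\begin{proof}
It suffices to bound the partial derivatives of $\Psi'_c$ by $d^{3\delta}$ at the points $w$ of the box where $\Psi'_c(w)\le1$. In this proof, all quantities are evaluated at such a point, using the new links.

The derivatives of the first term are at most $(1-\theta)^{-Q\tau-1}+1/\rho\le e^{3\tau/J}+\tau=d^{o(1)}$, by \eqref{eq:params}. Every partial derivative of $Z(X,\mu)$ is at most $\mu Z(X,\mu)$. So the derivatives of the second term are at most $\mu_0$, and in Case A those of the fifth are at most $\mu_2=d^{o(1)}$. The third term is constant, and the fourth has derivatives at most $1$. In Case B, the fifth term vanishes and the sixth has derivatives at most $\beta$.

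It remains to treat the sixth term in Case A. Let $z\in\widetilde N(c)$, and write $Z(N^\circ(c)\cap N^\circ(z),\mu)=\sum_ka_k\mu^k$. Since the first term is at most $1$, we have $a_k\le\tau^{2k}$. Since the fifth term is at most $1$, we have $a_k\le(2d/\delta)\mu_2^{-k}\le d^2\mu_2^{-k}$. Therefore
\[
a_k\le(\tau^{2k})^{1-\delta}(d^2\mu_2^{-k})^{\delta}\le d^{2\delta}(2\mu_1)^{-k},
\]
and so $Z(N^\circ(c)\cap N^\circ(z),\mu_1)\le2d^{2\delta}$. The alive neighbors of $c$ have total $w$-weight at most $4B\tau^2$, and $\Gamma\ge1$. Thus each derivative of the sixth term is at most $2\beta d^{2\delta}(1+4B\tau^2\mu_1)=d^{2\delta+o(1)}$.
\end{proof}

For $u\in W$, let $\omega_u$ be the trial consisting of $\phi(u)$ and the marks in $M_u$. Let $A_u$ be the set of alive colors that are adjacent or linked to some $y\in M_u$. If $c\notin A_u$, then neither $p'(c)$ nor the coefficients of $\Psi'_c$ depend on $\omega_u$. We need two groups of estimates.

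First, Lemma~\ref{lem:bounds} gives
\[
p(A_u)\le Q(2\tau^2+R_m)\qquad\text{and}\qquad p(T(c))\le4\tau^2+R_m\quad\text{for alive }c.
\]
By Lemma~\ref{lem:menus}, each alive color lies in at most $1+2\hat QR_m$ of the sets $A_u$.

Second, each alive color and each new candidate lies in at most $Q\tau+1$ clusters, by Lemma~\ref{lem:bounds}(i). A cluster or a neighborhood contains at most one color of $L(v)$. Hence $|A_u\cap L(v)|\le Q(Q\tau+2)$, and each alive color lies in $T(c)$ for at most $Q\tau+2$ colors $c\in L(v)$.

All of these bounds are $d^{o(1)}$. By Lemma~\ref{lem:lip}, changing $\omega_u$ changes each of $F'_v$ and $p'(L(v))$ by at most
\[
b_u=\sum_{c\in L(v)}2Bp(c)\Big(\one[c\in A_u]+2Bd^{3\delta}\,p\big(A_u\cap T(c)\big)\Big).
\]
Since $p(c)\le\lambda$, the estimates above give $b_u\le\lambda d^{4\delta}$. Since $p(L(v))\le2$, they also give $\sum_ub_u\le d^{4\delta}$. Consequently $\sum_ub_u^2\le\lambda d^{8\delta}=d^{-42\delta}$. By McDiarmid's inequality, a deviation of $\tau^{-14}$ has probability at most $2\exp(-2\tau^{-28}d^{42\delta})$. This proves Lemma~\ref{lem:conc}.\qed

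\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:codeg}}\label{sec:final}

We first check that the initial state is good. There are no candidates and no links, and $p(N(c))\le d/q\le h$ for every color $c$. By the choice of the levels and of $J$,
\[
\Psi^1_c\le\frac{h}{\tau^2}+\frac{2h}{m\rho}\le3\delta,\qquad \Psi^2_c\le\delta,\qquad \Psi^3_c=\frac{4\log B}{\delta J}=\delta,\qquad \Psi^4_c=0,
\]
where we used $Z(X,\mu)\le e^{\mu p(X)}$. In Case B the other two terms vanish. In Case A, we have $p(N(c)\cap N(z))\le\tau/\mu_2^2$ for $z\in\widetilde N(c)$, and $\mu_2\ge\max\{\mu_1,\tau^{2/\delta}\}$. Hence
\[
\Psi^5_c\le\frac{\delta}{2}\,e^{\tau/\mu_2}\le\delta,\qquad \Psi^6_c\le\beta\tau\big(e^{\tau/\mu_2}-1\big)\le\delta.
\]
So initially $\Psi_c\le7\delta$ for all $c$, and every vertex has $F_v\ge1-7\delta$ and $p(L(v))=1$.

Now apply Lemma~\ref{lem:round} repeatedly, starting each level with $d^*=d$. By part (ii) of that lemma, each level is finished within $2\tau/\eta+2$ rounds. The total number of rounds is thus $O(m\tau^{12})=O(\tau^{13})$. By part (i), the accumulated decrease of $F_v$ and increase of $p(L(v))$ are $O(1/\tau)$, which is less than $\delta$. So the state stays good until $U=\emptyset$, and then $\phi$ is a proper $\mathcal H$-coloring. This proves Theorem~\ref{thm:codeg}. It also proves Theorem~\ref{thm:main}(b), since in that theorem we may assume $\epsilon\le1/10$.

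For Theorem~\ref{thm:main}(a), let $C_0$ be the constant from Theorem~\ref{thm:codeg}, and take $C\ge C_0+1$. Put $h=\tau/(1+\epsilon)$ and $\gamma=\tau^{-C_0\sqrt h}$. Condition (a) implies $t\le\tau$ and $(\gamma/2)^td\ge s$. Apply Lemma~\ref{lem:KST} with unit weights and $A=d$. It shows that each color $c$ has fewer than $2t/\gamma=d^{o(1)}$ neighbors $z$ with $|N(c)\cap N(z)|>\gamma d$. The hypotheses of Theorem~\ref{thm:codeg} are therefore satisfied, and $G$ has a proper $\mathcal H$-coloring.\qed

\end{document}
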